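\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newtheorem*{Fact}{Fact}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Question}{Question}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}

\newcommand{\area}{\mathrm{Area}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title[A Yang-Yau inequality for the first Steklov eigenvalue]
{A Yang-Yau inequality for the first Steklov eigenvalue and
the surfaces on which it is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that the first Steklov eigenvalue of a compact surface of Euler
characteristic $\chi$, with boundary length normalized, is at most
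$2\pi[(4-\chi)/2]$. This improves the Fraser-Schoen inequality and also covers
nonorientable surfaces. We then settle the question of when the Fraser-Schoen
inequality is sharp: only for the disk and the torus with one hole.
\end{abstract}

\section*{Introduction}

Let $\Sigma$ be a compact connected surface with nonempty boundary, and let $ds^2$
be a Riemannian metric on it. A Steklov eigenfunction with eigenvalue $\sigma$ is a
harmonic function $u\neq 0$ satisfying $\partial_\nu u=\sigma u$ on $\partial\Sigma$,
where $\nu$ is the outer unit normal. Writing $\sigma_1(ds^2)$ for the least positive
eigenvalue and $L(ds^2)$ for the length of $\partial\Sigma$, we put
$$
\bs(ds^2):=\sigma_1(ds^2)\cdot L(ds^2),\qquad
\sigma^*(\Sigma):=\sup_{ds^2}\,\bs(ds^2).
$$
The basic estimates of $\bs$ by the topology are as follows, where $[\,\cdot\,]$
denotes the integer part.

\begin{Fact}
{\rm (i)\, (Weinstock \cite{Weinstock})}\,\, If $\Sigma$ is the disk, then
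$\sigma^*(\Sigma)=2\pi$.\\
{\rm (ii)\, (Fraser-Schoen \cite{FS1})}\,\, If $\Sigma$ is orientable of genus $\gamma$
with $b$ boundary components, then
\begin{equation}\label{FS}
\sigma^*(\Sigma)\leq 2\pi(\gamma+b).
\end{equation}
{\rm (iii)\, (Kokarev \cite{Kokarev}, see also \cite{FS2})}\,\, For such $\Sigma$, one
also has $\sigma^*(\Sigma)\leq 8\pi[(\gamma+3)/2]$.
\end{Fact}

The proof of \eqref{FS} uses a branched covering of the disk of degree at most
$\gamma+b$, provided by Gabard \cite{Gabard}, and this degree cannot be lowered in
general. Fraser and Schoen \cite{FS1} showed that no metric attains the bound when
$\gamma=0$ and $b\geq 2$. The estimate (iii), and its refinement by Karpukhin-Stern
\cite{KarpukhinStern} in terms of Laplace eigenvalues, improve on \eqref{FS} only when
$b$ is large in comparison with $\gamma$. In the opposite direction, Chen and Osting
\cite{ChenOsting} recently found that $\sigma^*=4\pi$ for $(\gamma,b)=(1,1)$, the
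maximizers being branched double covers of the disk.

For closed orientable surfaces, the corresponding estimate is the Yang-Yau inequality
$\lambda_1\cdot\area\leq 8\pi[(\gamma+3)/2]$ \cite{YangYau, ElSoufiIlias}. It is sharp
for $\gamma=0$ by Hersch \cite{Hersch} and for $\gamma=2$ by Nayatani-Shoda
\cite{NayataniShoda}, and for no other genus \cite{Karpukhin2}. To our knowledge, the
analogous problem for \eqref{FS} has remained open, already for $(\gamma,b)=(2,1)$.

\begin{Question}
For which pairs $(\gamma,b)$ is the inequality \eqref{FS} sharp?
\end{Question}

We answer this question, and at the same time replace \eqref{FS} by a stronger
inequality.

\begin{Main}
Let $\Sigma$ be a compact connected surface with nonempty boundary, orientable or
not, and let $\chi$ be its Euler characteristic.\\
{\rm (i)}\,\, Every metric on $\Sigma$ satisfies
\begin{equation}\label{main-ineq}
\bs(ds^2)\leq 2\pi\left[\frac{4-\chi}{2}\right].
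\end{equation}
For orientable $\Sigma$, the right-hand side is $2\pi(\gamma+1+[b/2])$.\\
{\rm (ii)}\,\, A metric giving equality exists if and only if $\Sigma$ is the disk or
the torus with one hole.\\
{\rm (iii)}\,\, For every other orientable $\Sigma$, the supremum $\sigma^*(\Sigma)$ is
strictly less than the right-hand side of \eqref{main-ineq}. In particular,
\eqref{FS} is sharp if and only if $(\gamma,b)=(0,1)$ or $(1,1)$.
\end{Main}

The inequality \eqref{main-ineq} improves \eqref{FS} for all $b\geq 3$, and it improves
Kokarev's bound whenever $b\leq 2\gamma+5$. For example, the bound for the sphere with
three holes drops from $6\pi$ to $4\pi\approx 12.57$, while the numerically computed
value of $\sigma^*$ is about $12.01$ \cite{OKO}. For a surface with $k\geq 1$
cross-caps and $b$ boundary components we obtain $2\pi[(k+b+2)/2]$, in place of
Medvedev's bound $4\pi(k-1+2b)$ \cite{Medvedev}. The existence of a metric with
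$\bs=4\pi$ on the torus with one hole is due to \cite{ChenOsting}, and we include a
proof only for completeness.

Our starting point is the idea of Nayatani and Shoda \cite{NayataniShoda}: an
eigenvalue bound coming from a meromorphic function is attained by the pull-back metric
exactly when the function has index one, and the index can be studied through
anti-holomorphic involutions and extra eigenfunctions. We apply this idea to the double
of $\Sigma$. Meromorphic functions compatible with an involution have been used for
eigenvalue bounds before \cite{FS1, Karpukhin1}. The new ingredient is a test map,
given by \eqref{testmap} below, which is defined for an \emph{arbitrary} meromorphic
function on the double and whose energy still obeys the optimal bound. Our treatment of
the equality case is modeled on arguments of Montiel-Ros \cite{MontielRos}, Ros
\cite{Ros} and Karpukhin \cite{Karpukhin2} for closed surfaces.

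The index is introduced in \S 1. In \S 2 we derive the Main Theorem from two lemmas,
which are established in \S 3 and \S 4. Appendix A treats the torus with one hole.
In Appendix B, the same test map is used to lower the known bound for the first Laplace
eigenvalue of closed nonorientable surfaces, by a factor that tends to two with the
genus.

\section{Index of a proper holomorphic function}

We first recall the \emph{double} of $(\Sigma,ds^2)$. It is a closed connected Riemann
surface $X$ with an anti-holomorphic involution $\tau$ such that $X/\tau$ is conformally
$\Sigma$, the fixed point set of $\tau$ being $\partial\Sigma$. One obtains it from the
orientation cover of $\Sigma$ by identifying the two points over each boundary point.
Its genus is
$$
G=1-\chi,\qquad\text{so that}\qquad
\left[\frac{4-\chi}{2}\right]=\left[\frac{G+3}{2}\right]=:d_G .
$$
A $\tau$-invariant Lipschitz function on $X$ descends to $\Sigma$, and its Dirichlet
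integral over $\Sigma$ is half of that over $X$.

For the rest of this section let $\Sigma$ be orientable. Then
$X\setminus\partial\Sigma$ has two components, and we identify $\Sigma$ with the
closure of one of them. Let $\D$ be the closed unit disk. A nonconstant holomorphic map
$\varphi\colon\Sigma\to\D$ with $|\varphi|=1$ on $\partial\Sigma$ is called
\emph{proper}. By reflection, it extends to a meromorphic function on $X$ of the same
degree, with $\varphi\circ\tau=1/\overline{\varphi}$.

The pull-back $ds^2_\varphi=|d\varphi|^2$ degenerates only at the ramification points
of $\varphi$, which are interior points of $\Sigma$. Since the Steklov problem depends
only on the conformal structure and the line element of the boundary, $ds^2_\varphi$
has the same spectrum as any smooth conformal metric that agrees with it near
$\partial\Sigma$. We define $\ind(\varphi)$ to be the number of Steklov eigenvalues of
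$ds^2_\varphi$ below $1$, counted with multiplicity and including $0$. It is the index
of the quadratic form
$$
Q_\varphi(u)=\int_\Sigma|\nabla u|^2-\int_{\partial\Sigma}|u|^2\,|d\varphi| .
$$

Let $s$ be the positively oriented arc length on $\partial\Sigma$. The Cauchy-Riemann
equation gives
\begin{equation}\label{CR}
\partial_s f=i\,\partial_\nu f\quad\text{on }\partial\Sigma
\end{equation}
for every function $f$ holomorphic up to the boundary.

\begin{Proposition}\label{prop-index}
Let $\varphi\colon\Sigma\to\D$ be proper of degree $d$, and equip $\Sigma$ with
$ds^2_\varphi$.\\
{\rm (i)}\,\, $\partial_\nu\varphi=\varphi$ on $\partial\Sigma$, and
$\bs(ds^2_\varphi)=2\pi d$ if and only if $\ind(\varphi)=1$.\\
{\rm (ii)}\,\, If $f$ is holomorphic on $\Sigma$ up to the boundary and
$\partial_\nu f=f$ on $\partial\Sigma$, then $f$ is a constant multiple of $\varphi$.
\end{Proposition}

\begin{proof}
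We have $\partial_s\varphi=i\varphi$, hence $\partial_\nu\varphi=\varphi$ by \eqref{CR}.
Thus $1$ is an eigenvalue, and it is the least positive one exactly when
$\ind(\varphi)=1$. As $L(ds^2_\varphi)=2\pi d$, this proves (i). In (ii), \eqref{CR}
gives $\partial_s(f/\varphi)=0$. So $f/\varphi$ is constant on a boundary arc, and
therefore everywhere.
\end{proof}

We call an eigenfunction of $ds^2_\varphi$ with eigenvalue $1$ \emph{extra}, as in
\cite{NayataniShoda}, if it is not a linear combination of $\Re\varphi$ and
$\Im\varphi$. Part (ii) says that the real and imaginary parts of a holomorphic function
never form a pair of extra eigenfunctions.

\section{Proof of the Main Theorem}

The proof rests on Lemmas \ref{lemma-energy} and \ref{lemma-index} below, which we take
for granted in this section.

Orient the unit sphere $S^2\subset\R^3$ by its outer normal, and identify it with
$\C\cup\{\infty\}$ by the holomorphic coordinate $(x_1+ix_2)/(1+x_3)$. Let $X$ be a
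closed Riemann surface with an anti-holomorphic involution $\tau$, and let
$\psi\colon X\to S^2$ be a nonconstant meromorphic function. No relation between $\psi$
and $\tau$ is assumed. We define
\begin{equation}\label{testmap}
F_\psi=\frac{\psi+\psi\circ\tau}{2+|\psi-\psi\circ\tau|}\colon\ X\to\R^3 .
\end{equation}
This map is Lipschitz and $\tau$-invariant. It satisfies $|F_\psi|\leq 1$, and it
coincides with $\psi$ on the fixed point set of $\tau$.

\begin{Lemma}\label{lemma-energy}
We have
$$
\int_X|\nabla F_\psi|^2\leq 4\pi\deg\psi .
$$
If equality holds, then $\psi\circ\tau=R\circ\psi$, where $R$ is the reflection in a
plane through the origin.
\end{Lemma}

From now on, $(X,\tau)$ is the double of $(\Sigma,ds^2)$.

\begin{Proposition}\label{prop-degree}
For every nonconstant meromorphic function $\psi$ on $X$,
$$
\bs(ds^2)\leq 2\pi\deg\psi .
$$
If equality holds, then $\Sigma$ is orientable. Moreover, whichever half of $X$ is
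identified with $\Sigma$, some M\"obius transform $\varphi$ of $\psi$ restricts to a
proper function $\Sigma\to\D$ with $\partial_\nu\varphi=\sigma_1\varphi$ on
$\partial\Sigma$.
\end{Proposition}

\begin{proof}
Since $\psi$ is finite-to-one, the image under $\psi$ of the length measure of
$\partial\Sigma$ has no atoms. By Hersch's lemma \cite{Hersch}, we may compose $\psi$
with a M\"obius transformation so that $\int_{\partial\Sigma}\psi\,ds=0$. Regard
$F=F_\psi$ as a map on $\Sigma$. Its three components have mean zero on
$\partial\Sigma$, and $|F|=1$ there. The variational characterization of $\sigma_1$ and
Lemma \ref{lemma-energy} give
$$
\sigma_1L=\sigma_1\int_{\partial\Sigma}|F|^2\,ds\leq\int_\Sigma|\nabla F|^2
\leq 2\pi\deg\psi .
$$

Suppose that equality holds. Then each component of $F$ is zero or a
$\sigma_1$-eigenfunction, and $\psi\circ\tau=R\circ\psi$. After a rotation, $R$ is the
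reflection in $\{x_3=0\}$, and hence
$$
F=\frac{(\psi_1,\psi_2,0)}{1+|\psi_3|},\qquad \psi_3\circ\tau=-\psi_3 .
$$
As $F$ is harmonic and nonconstant, the maximum principle gives $|F|<1$ in the interior
of $\Sigma$. This means that $\psi_3$ does not vanish on $X\setminus\partial\Sigma$.
Consequently $X\setminus\partial\Sigma$ is the union of the two open sets $\{\psi_3>0\}$
and $\{\psi_3<0\}$, which $\tau$ interchanges, and $\Sigma$ is orientable.

On $\{\psi_3\geq0\}$, the holomorphic function $\varphi=(\psi_1+i\psi_2)/(1+\psi_3)$
equals $F_1+iF_2$, so it has the required properties. On the other half we use
$1/\varphi$, which equals $F_1-iF_2$ there.
\end{proof}

Every closed Riemann surface of genus $G$ carries a nonconstant meromorphic function of
degree at most $d_G$ \cite[Chapter V]{ACGH}. Thus Proposition \ref{prop-degree} proves
part (i) of the Main Theorem.

To study the equality case, we need a lower bound for the index. For a divisor $E$ on
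$X$, let $H^0(E)$ be the space of meromorphic functions $f$ with $(f)+E\geq0$, and let
$h^0(E)$ be its complex dimension.

\begin{Lemma}\label{lemma-index}
Let $\varphi\colon\Sigma\to\D$ be proper, and let $P$ be the polar divisor of its
extension to $X$. Then
$$
h^0(2P)\leq 2\,\ind(\varphi)+1 .
$$
\end{Lemma}

We shall combine this with two standard results of Brill-Noether theory. Let $K$ be a
canonical divisor of $X$, and let $W^1_d$ be the scheme of divisor classes $E$ of degree
$d$ with $h^0(E)\geq 2$.
\begin{itemize}
\item[(a)] If $h^0(E)=2$, the tangent space of $W^1_d$ at $E$ is the annihilator of the
image of the multiplication map
$$
\mu\colon H^0(E)\otimes H^0(K-E)\to H^0(K).
$$
If moreover $|E|$ has no base points, then $\ker\mu\cong H^0(K-2E)$
\cite[Chapters III, IV]{ACGH}.
\item[(b)] If $G=2n\geq2$ and $W^1_{n+1}$ is finite, then it consists of
$(2n)!/(n!\,(n+1)!)$ points, counted with multiplicity \cite[Chapters V, VII]{ACGH}.
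\end{itemize}

\begin{Theorem}\label{theorem-equality}
Suppose that $\bs(ds^2)=2\pi d_G$. Then $\Sigma$ is the disk or the torus with one hole.
Along $\partial\Sigma$, the metric is a constant multiple of $ds^2_\varphi$, where
$\varphi$ is a proper function of degree $d_G$ and index one.
\end{Theorem}

\begin{proof}
Put $d=d_G$ and scale the metric so that $\sigma_1=1$. By Proposition \ref{prop-degree},
$X$ has no nonconstant meromorphic function of degree less than $d$. So it has one of
degree exactly $d$, and each such function gives equality in that proposition. Hence
$\Sigma$ is orientable, and each such function has a M\"obius transform which is proper
on $\Sigma$ and satisfies $\partial_\nu\varphi=\varphi$.

Fix one of these transforms, $\varphi$. By \eqref{CR} we have $|\partial_s\varphi|=1$,
so $ds^2$ and $ds^2_\varphi$ agree along $\partial\Sigma$, and $\ind(\varphi)=1$. By
Proposition \ref{prop-index} (ii), any other transform is a multiple of $\varphi$. Thus
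$\varphi$ is, up to M\"obius transformations, the only nonconstant meromorphic function
on $X$ of degree at most $d$.

Lemma \ref{lemma-index} and the Riemann-Roch theorem give
$$
3\geq h^0(2P)=2d+1-G+h^0(K-2P).
$$
The number $2d+1-G$ equals $4$ for odd $G$ and $3$ for even $G$. Therefore
$$
G=2n,\qquad d=n+1,\qquad h^0(K-2P)=0 .
$$
If $n=0$, then $\Sigma$ is the disk. Assume that $n\geq1$.

Let $E\in W^1_d$. If $|E|$ had a base point, or if $h^0(E)\geq 3$, we could subtract a
point from $E$ and obtain a nonconstant function of degree less than $d$. Hence $|E|$ is
a pencil without base points. By the uniqueness of $\varphi$, the class $E$ is that of
$P$. So $W^1_d$ is supported at one point.

By (a), the map $\mu$ for $E=P$ is injective. The Riemann-Roch theorem gives
$h^0(K-P)=n$, so the source and the target of $\mu$ both have dimension $2n$. Thus $\mu$
is surjective, the tangent space of $W^1_d$ vanishes, and $W^1_d$ is one reduced point.
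Now (b) gives $(2n)!/(n!\,(n+1)!)=1$, which forces $n=1$.

Hence $\chi=-1$, and $(\gamma,b)$ is $(1,1)$ or $(0,3)$. Each boundary component covers
the unit circle at least once under $\varphi$, so $b\leq d=2$. Therefore
$(\gamma,b)=(1,1)$.
\end{proof}

Conversely, the Euclidean disk gives equality in \eqref{main-ineq}, and so does the
torus with one hole described in Appendix A. This proves part (ii).

For part (iii), we use the following consequence of the existence theorem of Petrides
\cite[Theorem 1]{Petrides}: \emph{if $\Sigma$ is orientable, is not the disk, and
$\sigma^*(\Sigma)>\sigma^*(\Sigma')$ for every compact connected orientable surface
$\Sigma'$ with boundary such that $\chi(\Sigma')>\chi(\Sigma)$, then $\sigma^*(\Sigma)$
is attained by a smooth metric.}

Suppose that (iii) fails, and take a counterexample $\Sigma$ with $G$ as small as
possible. Thus $\sigma^*(\Sigma)=2\pi d_G$. Let $\Sigma'$ be orientable, with double of
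genus $G'<G$.

If $d_{G'}<d_G$, then $\sigma^*(\Sigma')<2\pi d_G$ by (i). If $d_{G'}=d_G$, then $G'$ is
odd and $G=G'+1$. In that case $\Sigma'$ is neither the disk nor the torus with one
hole, and $\sigma^*(\Sigma')<2\pi d_G$ by the minimality of $G$.

So Petrides' theorem applies and yields a metric on $\Sigma$ with $\bs=2\pi d_G$. This
contradicts Theorem \ref{theorem-equality}. Since $\gamma+1+[b/2]\leq\gamma+b$, with
equality for $b=1$, the assertion about \eqref{FS} follows. The proof of the Main
Theorem is complete.

\section{Proof of Lemma \ref{lemma-energy}}

We shall derive an exact formula for the energy. Write $d=\deg\psi$ and
$$
\psi_\pm=\tfrac12(\psi\pm\psi\circ\tau),\qquad
t=|\psi_-|=\sin\alpha\quad(0\leq\alpha\leq\pi/2).
$$
Then $\psi_+\perp\psi_-$, $|\psi_+|=\cos\alpha$, and $F_\psi=\psi_+/(1+t)$.

If $\psi_+\equiv0$, then $F_\psi\equiv 0$ and there is nothing to prove, so we assume
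that $\psi_+\not\equiv0$. Also $\psi_-\not\equiv0$, because $\psi$ preserves orientation
and $\psi\circ\tau$ reverses it. As $\psi_\pm$ are real analytic, the open set
$X'=\{0<t<1\}$ has full measure in $X$.

On $X'$ consider the orthonormal frame
$$
E_1=\frac{\psi_+}{|\psi_+|},\qquad E_2=\frac{\psi_-}{|\psi_-|},\qquad E_3=E_1\times E_2,
$$
and define one-forms $\omega_1,\omega_2,\omega_3$ by
\begin{gather*}
dE_1=\omega_1E_2+\omega_2E_3,\qquad dE_2=-\omega_1E_1+\omega_3E_3,\\
dE_3=-\omega_2E_1-\omega_3E_2 .
\end{gather*}
Differentiating $\omega_2=\langle dE_1,E_3\rangle$, we get
\begin{equation}\label{structure}
d\omega_2=\omega_1\wedge\omega_3 .
\end{equation}
Since $\psi=\cos\alpha\,E_1+\sin\alpha\,E_2$ and
$\psi\circ\tau=\cos\alpha\,E_1-\sin\alpha\,E_2$, we have
\begin{align*}
d\psi&=(\omega_1+d\alpha)(\cos\alpha\,E_2-\sin\alpha\,E_1)
+(\cos\alpha\,\omega_2+\sin\alpha\,\omega_3)E_3,\\
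d(\psi\circ\tau)&=(\omega_1-d\alpha)(\cos\alpha\,E_2+\sin\alpha\,E_1)
+(\cos\alpha\,\omega_2-\sin\alpha\,\omega_3)E_3 .
\end{align*}
In each line, the two vectors on the right form a positively oriented orthonormal basis
of the tangent plane of $S^2$.

Fix a conformal metric on $X$ with area form $dA$, and let $*$ be the Hodge operator, so
that $\eta\wedge*\eta=|\eta|^2dA$. The map $\psi$ is holomorphic and $\psi\circ\tau$ is
anti-holomorphic, which means that
\begin{align*}
*(\omega_1+d\alpha)&=\cos\alpha\,\omega_2+\sin\alpha\,\omega_3,\\
*(\omega_1-d\alpha)&=-\cos\alpha\,\omega_2+\sin\alpha\,\omega_3 .
\end{align*}
Equivalently,
\begin{equation}\label{star}
*d\alpha=\cos\alpha\,\omega_2,\qquad *\omega_1=\sin\alpha\,\omega_3 .
\end{equation}
In particular, $|\nabla\psi|^2=2|\omega_1+d\alpha|^2$ and
$|\nabla(\psi\circ\tau)|^2=2|\omega_1-d\alpha|^2$. Both maps have Dirichlet integral
$8\pi d$, so
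\begin{equation}\label{total}
\int_{X'}\left(|d\alpha|^2+|\omega_1|^2\right)dA=4\pi d .
\end{equation}

Next, $F_\psi=\frac{\cos\alpha}{1+\sin\alpha}\,E_1$, and the derivative of the
coefficient with respect to $\alpha$ is $-1/(1+t)$. Using \eqref{star}, we obtain
\begin{equation}\label{density}
|\nabla F_\psi|^2
=\frac{|d\alpha|^2+\cos^2\alpha\,(|\omega_1|^2+|\omega_2|^2)}{(1+t)^2}
=\frac{2|d\alpha|^2+(1-t^2)|\omega_1|^2}{(1+t)^2}.
\end{equation}

Now let $h$ be any smooth function on $[0,1]$ with $h(0)=0$. By \eqref{structure} and
\eqref{star},
$$
d\big(h(t)\,\omega_2\big)
=\Big(h'(t)\,|d\alpha|^2+\frac{h(t)}{t}\,|\omega_1|^2\Big)dA\quad\text{on }X'.
$$
Since $\langle d\psi_+,\psi_+\times\psi_-\rangle=t(1-t^2)\,\omega_2$, we may write
$$
\big(h(t)-h(1)t\big)\,\omega_2
=\frac{h(t)-h(1)t}{t(1-t^2)}\,\langle d\psi_+,\psi_+\times\psi_-\rangle .
$$
The fraction is a smooth function of $t\in[0,1]$, because its numerator vanishes at both
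endpoints, and $t$ is a Lipschitz function on $X$. So the right-hand side is a Lipschitz
one-form on all of $X$. By Stokes' theorem, its exterior derivative has integral zero.
Together with \eqref{total}, this gives
\begin{equation}\label{identity}
\int_{X'}\Big(h'(t)\,|d\alpha|^2+\frac{h(t)}{t}\,|\omega_1|^2\Big)dA=4\pi d\cdot h(1).
\end{equation}

Choose $h(t)=2t/(1+t)$. Then $h(1)=1$ and
$$
h'(t)=\frac{2}{(1+t)^2},\qquad \frac{h(t)}{t}=\frac{1-t^2}{(1+t)^2}+1 .
$$
Comparing \eqref{identity} with \eqref{density}, we arrive at
$$
\int_X|\nabla F_\psi|^2=4\pi d-\int_{X'}|\omega_1|^2\,dA ,
$$
which proves the inequality.

If equality holds, then $\omega_1=0$ on $X'$. By \eqref{star} also $\omega_3=0$, so
$dE_2=0$. Thus $E_2$ is a constant unit vector $\xi$ on some open set, and there
$$
\psi\circ\tau=\psi-2\langle\psi,\xi\rangle\xi .
$$
Both sides are real analytic, so this identity holds on all of $X$.

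\section{Proof of Lemma \ref{lemma-index}}

We use the infinitesimal deformations of $\varphi$ as test functions, in the way that
Ros \cite{Ros} used harmonic one-forms. Equip $\Sigma$ with $ds^2_\varphi$, so that
$ds=|d\varphi|$ and $\partial_s\varphi=i\varphi$ on $\partial\Sigma$.

Since $\varphi\circ\tau=1/\overline{\varphi}$, the zero divisor of $\varphi$ is
$\tau(P)$. It follows that
$$
f\longmapsto-\varphi^2\cdot\overline{f\circ\tau}
$$
is a conjugate-linear involution of $H^0(2P)$. Its fixed point set $U$ is a real vector
space of dimension $h^0(2P)$.

Let $f\in U$. As $P$ is disjoint from $\Sigma$, the function $f$ is holomorphic on
$\Sigma$ up to the boundary. On $\partial\Sigma$ we have $f=-\varphi^2\overline f$, that
is, $f=iu\varphi$ with $u$ real. Hence $\overline f\,\partial_sf=u\,\partial_su+iu^2$
there. By Green's formula and \eqref{CR},
$$
\int_\Sigma|\nabla f|^2=\int_{\partial\Sigma}\Re(\overline f\,\partial_\nu f)\,ds
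=\int_{\partial\Sigma}\Im(\overline f\,\partial_sf)\,ds=\int_{\partial\Sigma}|f|^2\,ds .
$$
In other words,
\begin{equation}\label{tracezero}
Q_\varphi(\Re f)+Q_\varphi(\Im f)=0\qquad\text{for all }f\in U.
\end{equation}

Put $I=\ind(\varphi)$, and let $v_1,\dots,v_I$ be linearly independent real
eigenfunctions with eigenvalues less than $1$. Consider the real linear map
$$
U\to\C^I,\qquad f\mapsto\Big(\int_{\partial\Sigma}fv_j\,ds\Big)_{1\leq j\leq I}.
$$
If $f$ is in its kernel, then both terms in \eqref{tracezero} are nonnegative, so both
vanish. Therefore each of $\Re f$ and $\Im f$ is zero or an eigenfunction with
eigenvalue $1$, and $\partial_\nu f=f$. By Proposition \ref{prop-index} (ii), these
eigenfunctions are not extra: $f=c\varphi$ for a constant $c$. Since $f\in U$, the
constant $c$ is purely imaginary. So the kernel has dimension at most one, and
$h^0(2P)=\dim U\leq 2I+1$.

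\section*{Appendix A}

Here we verify that equality in \eqref{main-ineq} occurs on the torus with one hole
(cf.~\cite{ChenOsting}). As in \cite{NayataniShoda}, we take a symmetric double cover
and treat each symmetry type separately. Let
$$
\Sigma=\{(z,w)\in\C^2\mid w^2=z^3-r^3,\ |z|\leq1\},\qquad r=5^{-1/3}=0.5848\cdots .
$$
This is a torus with one hole, and $\varphi=z$ is proper of degree two. By Proposition
\ref{prop-index}, it suffices to show that $\ind(\varphi)=1$.

On the part $r<|z|\leq 1$ of $\Sigma$ we use the coordinates $z=\rho e^{i\theta}$ with
$\theta\in\R/4\pi\Z$, so that $w=z^{3/2}(1-r^3/z^3)^{1/2}$. The isometry
$T(z,w)=(e^{2\pi i/3}z,-w)$ has order six and acts as $\theta\mapsto\theta+2\pi/3$.

Each complexified eigenspace is spanned by eigenvectors of $T$. The Fourier modes
$e^{im\theta}$ of such a function have $m$ in a single class of $\frac12\Z$ modulo
$3\Z$. For the integral classes, the function descends to the disk, so its eigenvalue is
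an integer, and is $0$ only for constants. The classes of $\frac12$ and $-\frac12$ are
complex conjugate. It remains to show that $Q_\varphi(u)\geq0$ for harmonic functions
$u$, smooth up to the boundary, in the classes of $\frac32$ and $\frac12$.

Expand such a function on $r<\rho\leq1$ as
$$
u=\sum_m\frac{1}{\sqrt{|m|}}
\Big(\alpha_m(\rho/r)^{|m|}+\beta_m(r/\rho)^{|m|}\Big)e^{im\theta}.
$$
By Green's formula, its Dirichlet integral over $\{|z|\leq\rho\}$ is
$$
4\pi\sum_m\Big(|\alpha_m|^2(\rho/r)^{2|m|}-|\beta_m|^2(r/\rho)^{2|m|}\Big).
$$
Letting $\rho\downarrow r$, we get the following inequality of $\ell^2$ norms:
\begin{equation}\label{contraction}
\|\beta\|\leq\|\alpha\| .
\end{equation}
Taking $\rho=1$ instead, we find that $Q_\varphi(u)/4\pi$ equals
\begin{equation}\label{Qseries}
\sum_m\Big\{\Big(1-\frac1{|m|}\Big)r^{-2|m|}|\alpha_m|^2
-\frac{2}{|m|}\Re(\alpha_m\overline{\beta_m})
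-\Big(1+\frac1{|m|}\Big)r^{2|m|}|\beta_m|^2\Big\}.
\end{equation}
In the class of $\frac32$ we have $|m|\geq\frac32$. Since $r^3=\frac15$, the sum
\eqref{Qseries} is then at least
$\frac53\|\alpha\|^2-\frac43\|\alpha\|\|\beta\|-\frac13\|\beta\|^2$. This is nonnegative
by \eqref{contraction}.

For the class of $\frac12$ we need one explicit harmonic function. Put
$c_j=4^{-j}\binom{2j}{j}$, so that $\sum_{j\geq0}c_j/(j+a)=B(a,\frac12)$, where $B$ is
the beta function. Set
$$
\kappa=-\frac{B(-\frac16,\frac12)}{B(\frac16,\frac12)}
=\frac{6\,\Gamma(\frac56)\,\Gamma(\frac23)}{\Gamma(\frac13)\,\Gamma(\frac16)}
=0.6150\cdots,
$$
and define, for $\rho>r$,
$$
v=\frac{1}{\sqrt{2r}}\sum_{j\geq0}c_jr^{3j}
\left(\frac{z^{1/2-3j}}{\frac12-3j}
-\kappa r\,\frac{\overline z^{\,-1/2-3j}}{\frac12+3j}\right).
$$
Then $\sqrt{2r}\,dv=z\,dz/w+\kappa r\,\overline{dz/w}$, and this is a harmonic one-form
on all of $\Sigma$.

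We claim that its periods vanish. The choice of $\kappa$ makes $v$ tend to $0$ as
$\rho\downarrow r$ along $\theta=0$. By symmetry, the same holds along all six rays
$\theta\in\frac{2\pi}{3}\Z$. These rays join in pairs at the ramification points to form
three arcs, which cut $\Sigma$ into two disks. Closed up along $\partial\Sigma$, the
arcs generate $H_1(\Sigma,\Z)$, and the integral of $dv$ over each of these loops is
zero. This proves the claim.

So $v$ extends to a harmonic function on $\Sigma$ in the class of $\frac12$. Listing the
mode $m=\frac12$ first, its coefficients are $\alpha(v)=(1,0)$ and
$\beta(v)=(-\kappa,\eta)$, where
$$
\|\eta\|^2=\sum_{j\geq1}c_j^2\Big(\frac1{6j-1}+\frac{\kappa^2}{6j+1}\Big)
\leq\Big(\frac15+\frac{\kappa^2}{6}\Big)\sum_{j\geq1}\frac{1}{\pi j^2}
<\Big(\frac38\Big)^2 .
$$
Here we used $c_j^2\leq1/(\pi j)$.

Now let $u$ be in the class of $\frac12$. Write $\alpha(u)=(x,\alpha')$,
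$\beta(u)=(\beta_{1/2},\beta')$ and $y=\|\alpha'\|$. Green's identity
$\int_{\partial\Sigma}(u\,\partial_\nu\overline v-\overline v\,\partial_\nu u)\,ds=0$
gives
$$
\beta_{1/2}=-\kappa x+\delta,\qquad
|\delta|=|\langle\alpha',\eta\rangle|\leq\tfrac38\,y .
$$
Applying \eqref{contraction} to $u-xv$, we also get $\|\beta'\|\leq\frac38|x|+y$. All
modes other than $m=\frac12$ have $|m|\geq\frac52$. So the sum \eqref{Qseries} is at
least
\begin{align*}
&\Big(4\kappa-\frac1r-3r\kappa^2\Big)|x|^2-(4-6r\kappa)\,\Re(x\overline\delta)
-3r|\delta|^2\\
&\qquad+\frac35r^{-5}y^2-\frac45\,y\|\beta'\|-\frac75r^5\|\beta'\|^2 .
\end{align*}
Numerically,
\begin{gather*}
4\kappa-\frac1r-3r\kappa^2>0.086,\qquad 0<4-6r\kappa<1.85,\qquad 3r<1.76,\\
\frac35r^{-5}>8.77,\qquad \frac75r^5<0.096 .
\end{gather*}
Substituting the bounds for $|\delta|$ and $\|\beta'\|$, we obtain
$$
\frac{Q_\varphi(u)}{4\pi}\geq0.07\,|x|^2-1.1\,|x|\,y+7.6\,y^2\geq0,
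$$
because $1.1^2<4\cdot0.07\cdot7.6$. Hence $\ind(\varphi)=1$ and
$\bs(ds^2_\varphi)=4\pi$.

\section*{Appendix B}

Let $M$ be a closed nonorientable surface with $k$ cross-caps, and let $\lambda_1$ be
the first positive eigenvalue of the Laplacian. Karpukhin \cite{Karpukhin1} proved that
$\lambda_1\cdot\area\leq16\pi[(k+2)/2]$. The computation of \S 3 improves this for every
$k\geq2$.

\begin{Theorem}\label{theorem-closed}
Every metric on $M$ satisfies
$$
\lambda_1\cdot\area\leq8\pi\left[\frac{k+3}{2}\right].
$$
\end{Theorem}

\begin{proof}
Let $X$ be the orientation cover of $M$, of genus $G=k-1$, and let $\tau$ be its deck
transformation. Put $d=[(k+3)/2]$, so that $2d+1-G\geq4$.

We first reduce to the case where $X$ has a meromorphic function of degree exactly $d$.
This always holds for $G\leq1$. For $G\geq2$, the Brill-Noether theorem
\cite[Chapter V]{ACGH} says that, outside a proper analytic subset of Teichm\"uller
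space, the pencils of degree $d$ form a family of dimension $2d-G-2$, and those with a
base point form a family of smaller dimension. The conformal structures on $M$ form a
totally real submanifold of half the dimension of Teichm\"uller space. So they meet the
exceptional subset in a nowhere dense set. Since $\lambda_1\cdot\area$ depends
continuously on the metric, the reduction follows.

Next we choose $\psi$ of degree $d$ such that $\psi\circ\tau$ is not an anti-M\"obius
transform of $\psi$. The space of maps $X\to S^2$ of degree $d$ has dimension at least
$2d+1-G\geq4$ at each point \cite[Theorem II.1.2]{Kollar}. It therefore contains a
holomorphic one-parameter family which does not lie in a single M\"obius orbit.

Suppose that no member of this family had the desired property. Then, for each member,
the fiber through a point $p$ would be the $\tau$-image of the fiber through $\tau(p)$.
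As a point of the symmetric product of $X$, this fiber would depend both holomorphically
and anti-holomorphically on the parameter, and so it would be constant. All members
would then have the same fibers, a contradiction.

For $\zeta$ in the open unit ball of $\R^3$, let
$$
T_\zeta(x)=\zeta+\frac{(1-|\zeta|^2)(x+\zeta)}{|x+\zeta|^2}
$$
be the usual M\"obius transformation of $S^2$, and put $F_\zeta=F_{T_\zeta\circ\psi}$.
For $|\zeta|=1$ put $F_\zeta\equiv\zeta$. By the choice of $\psi$ and analyticity, each
$F_\zeta$ is nonzero almost everywhere. Also, $F_{\zeta_j}\to F_\zeta$ almost everywhere
when $\zeta_j\to\zeta$. For $c>0$ define
$$
\Phi_{\zeta,c}=\frac{(2cF_\zeta,\ 1-c^2|F_\zeta|^2)}{1+c^2|F_\zeta|^2}\colon\ M\to S^3 .
$$
The mean of the last component decreases strictly from $1$ to $-1$ as $c$ increases. It
vanishes at a unique value $c(\zeta)$, which is continuous in $\zeta$ and equals $1$ for
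$|\zeta|=1$. The mean of the first three components of $\Phi_{\zeta,c(\zeta)}$ is then a
continuous function on the closed ball, equal to $\zeta$ on the boundary. By Brouwer's
theorem, it has an interior zero. Let $\Phi$ be the corresponding map. All its
components have mean zero, so
$$
\lambda_1\cdot\area\leq\int_M|\nabla\Phi|^2=\frac12\int_X|\nabla\Phi|^2 .
$$

We now use the notation of \S 3 for $T_\zeta\circ\psi$, and set
$\ell(t)=1+t+c^2(1-t)$. Since $|F_\zeta|^2=(1-t)/(1+t)$, the formula \eqref{density}
gives
$$
|\nabla\Phi|^2=\frac{4c^2|\nabla F_\zeta|^2}{(1+c^2|F_\zeta|^2)^2}
=\frac{4c^2}{\ell(t)^2}\left(2|d\alpha|^2+(1-t^2)|\omega_1|^2\right).
$$
Take $h(t)=8c^2t/(\ell(0)\ell(t))$. Then $h'(t)=8c^2/\ell(t)^2$. Moreover
$h(t)/t\geq4c^2(1-t^2)/\ell(t)^2$, because
$2\ell(t)\geq2\ell(0)(1-t)\geq\ell(0)(1-t^2)$. Therefore \eqref{identity} yields
$$
\int_X|\nabla\Phi|^2\leq4\pi d\cdot h(1)=\frac{16\pi d\,c^2}{1+c^2}<16\pi d ,
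$$
and the theorem follows.
\end{proof}

\end{document}
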